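# Connected and Disconnected Flat States of Fixed-Angle Linkages in 3D

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed-angle linkage keeps its joint angles, as well as its link lengths, while it moves in 3D. Its *flat states* are its simple planar configurations. In 2002, Aloupis et al. asked whether any two flat states of an open chain, a closed chain, or a tree can be joined by a motion free of self-intersection. We answer two of these three questions, both negatively: there are a tree with six links and a closed chain with ten links that have mutually unreachable flat states. For open chains we prove that the answer is positive whenever all angles are at least $60^\circ$, whatever the link lengths. This theorem does not extend to trees, and it fails if some links are forbidden to spin. The question for open chains with arbitrary angles remains open.

## 1. Introduction

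A *fixed-angle linkage* is a graph with a prescribed length for each link and a prescribed angle for each pair of links that share a joint. A *configuration* is a placement in $\mathbb R^3$ with these lengths and angles. It is *simple* if links meet only at common joints. A *motion* is a continuous path of simple configurations, and a *flat state* is a simple configuration lying in a plane. Configurations that differ by a rigid motion of space are identified. A linkage is *flat-state connected* if every two of its flat states are joined by a motion, and *flat-state disconnected* otherwise.

With universal joints, planarity guarantees that a chain is unlocked. Biedl et al. [BDD+99] showed that chains can lock in 3D, but that an open chain with a simple projection can be straightened and a planar polygon can be convexified. For planar chains this was later achieved without leaving the plane [CDR03].

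Molecules do not have universal joints. Their bond angles are nearly constant, and they change shape by spinning about bonds [ST00]. Aloupis et al. [ADD+02] therefore asked whether the planar states remain mutually reachable when the angles are fixed; see also [DLO06, DO07]. Flat-state connectivity is known for:

- open chains with nonacute angles [ADD+02];
- open chains with equal acute angles [ADM+02];
- open unit-length chains with angles between $60^\circ$ and $150^\circ$ [ADM+02, AM06];
- closed orthogonal unit-length chains [ADD+02].

For unrestricted motions, the negative examples of [ADD+02] are a graph with several cycles and a *partially rigid* tree, in which some links may not spin. To our knowledge, the questions for open chains, closed chains, and trees have been open since then.

We settle the questions for trees (Theorem 3.2) and closed chains (Theorem 4.3). For open chains we obtain only partial answers. Theorem 2.1 contains all three of the positive results on open chains listed above. Theorem 3.4 gives a partially rigid counterexample that is an open chain rather than a tree. The proofs use no earlier results.

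## 2. Open Chains with Wide Angles

Let an open chain have joints $v_0,\dots,v_n$ and links $e_i=v_iv_{i+1}$. Let $\theta_i$ be its angle at $v_i$, and put $\alpha_i=\pi-\theta_i$. Links that meet at a straight angle may be merged, so we assume $0<\theta_i<\pi$.

We tilt all links upward, so that the chain cannot meet itself, and reverse its turns one at a time. Lifting a chain out of its plane is the method of [BDD+99, ADD+02]. Our coordinates are a spherical version of the diagonal lengths used for polygon spaces [KM96] and for arms in a disk [HJW85].

**Theorem 2.1.** *Let $0<\mu\le\pi/3$. An open chain whose angles all lie in $[\mu,2\mu]\cup[\pi-\mu,\pi)$ is flat-state connected. In particular, this holds if all angles are at least $60^\circ$, or if all angles are equal.*

*Proof.* Describe the direction of $e_i$ by its latitude $h_i\in[0,\pi/3]$ and its longitude $\ell_i$. The angle condition at $v_i$ is
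$$\cos\alpha_i=\sin h_{i-1}\sin h_i+\cos h_{i-1}\cos h_i\cos(\ell_i-\ell_{i-1}).$$
It can be solved for the longitudes exactly when
$$|h_i-h_{i-1}|\le\alpha_i,\qquad h_{i-1}+h_i\le\theta_i. \tag{2.1}$$
These inequalities define a convex polytope $H\subset[0,\pi/3]^n$. For $h\in H$ the solutions are $\ell_i-\ell_{i-1}=\pm\Delta_i(h)$, where $\Delta_i:H\to[0,\pi]$ is continuous.

Thus $h\in H$ and a sign vector $s\in\{\pm1\}^{n-1}$ determine a configuration $C(h,s)$, with $v_0=0$ and $\ell_0=0$. It depends continuously on $h$, and every flat state has the form $C(0,s)$. We use two facts.

(a) *If one of the inequalities (2.1) is an equality at $v_k$, then $C(h,s)$ does not depend on $s_k$.* Indeed, $\Delta_k(h)$ is then $0$ or $\pi$.

(b) *If $h$ has no three consecutive zeros, then $C(h,s)$ is simple.* Height never decreases along the chain. Two points at the same height are therefore joined by a horizontal subchain. This subchain lies in at most two consecutive links, and these meet only at their joint.

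Fix $\varepsilon>0$ smaller than $\pi/3$ and than every $\alpha_i$ and $\theta_i/2$. For each joint $v_k$ we construct a point $h^k\in H$ to which both (a) and (b) apply. Start with
$$(h_{k-1},h_k)=\begin{cases}(\theta_k/2,\ \theta_k/2)&\text{if }\theta_k\le2\mu,\\ (0,\ \alpha_k)&\text{otherwise.}\end{cases}$$
Both values are at most $\mu$, and (2.1) holds at $v_k$ with one equality. Proceed outward by
$$h_i=\max(h_{i-1}-\alpha_i,\,0)\quad(i>k),\qquad h_{i-1}=\max(h_i-\alpha_i,\,0)\quad(i<k).$$
The first inequality of (2.1) is then clear. For the second, if one of $h_{i-1},h_i$ is zero, their sum is at most $\mu\le\theta_i$. Otherwise it is at most $2\mu-\alpha_i\le\theta_i$.

Finally, raise to $\varepsilon$, simultaneously, every zero coordinate whose neighbors are all zero. The inequalities affected involve only the values $0$ and $\varepsilon$, so they still hold. The coordinates $h_{k-1}$ and $h_k$ are unchanged, because $h_k>0$. No three consecutive zeros remain. This defines $h^k$.

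Now let $C(0,s)$ and $C(0,s')$ be flat states, and put $h^*=(\varepsilon,\dots,\varepsilon)\in H$. Move $h$ along the segment from $0$ to $h^*$. For each $k$ with $s_k\ne s'_k$, move along the segment from $h^*$ to $h^k$, change $s_k$ using (a), and return to $h^*$. Then descend to $0$. By convexity, $h$ stays in $H$. Apart from the two flat states, every configuration visited is simple by (b).

For the last assertion, take $\mu=\pi/3$ if all angles are at least $60^\circ$. If all angles equal some $\theta<60^\circ$, take $\mu=\theta$. ∎

The threshold $60^\circ$ is the limit of this argument. Suppose $\mu<\pi/3$ and a joint with angle in $(2\mu,\pi-\mu)$ lies between two joints with angle $\mu$. Then both of its links have latitude at most $\mu$, and neither of its inequalities can become an equality.

## 3. Disconnected Trees and Partially Rigid Chains

Our counterexamples are proved by finding relations between two spin angles that no simple configuration can satisfy. The basic example has four links.

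A *pincer* with parameters $\beta,\theta,\lambda>0$ is a chain $(p',p,o,q,q')$ whose inner links have length $1$ and whose outer links have length $\lambda$. Its angles are $\theta$ at $p$ and $q$, and $\pi-2\beta$ at $o$. We require
$$\theta+\beta<\frac\pi2,\qquad \lambda\cos(\theta+\beta)\ge\cos\beta. \tag{3.1}$$
In *standard position*,
$$o=0,\qquad p=(-\cos\beta,\sin\beta,0),\qquad q=(\cos\beta,\sin\beta,0).$$
The outer joints are then $p'=p+\lambda d$ and $q'=q-\lambda d'$. Here $d$ and $d'$ are unit vectors determined by two *spin angles* $\varphi,\psi$:
$$\begin{aligned}
d&=(\cos\theta\cos\beta+\sin\theta\sin\beta\cos\varphi,\ -\cos\theta\sin\beta+\sin\theta\cos\beta\cos\varphi,\ \sin\theta\sin\varphi),\\
d'&=(\cos\theta\cos\beta-\sin\theta\sin\beta\cos\psi,\ \ \ \cos\theta\sin\beta+\sin\theta\cos\beta\cos\psi,\ \sin\theta\sin\psi).
\end{aligned}\tag{3.2}$$

**Lemma 3.1.** *If the outer links of a pincer are mirror images in the plane that bisects the angle at $o$, then they intersect. In standard position, they are mirror images exactly when $\psi-\varphi\equiv\pi\pmod{2\pi}$.*

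*Proof.* The bisecting plane is $x=0$. By (3.2), $d_x\ge\cos(\theta+\beta)$, so by (3.1) the link $pp'$ reaches this plane. There it meets its mirror image. The outer links are mirror images exactly when $d'=(d_x,-d_y,-d_z)$, and by (3.2) this means $\psi\equiv\varphi+\pi$. ∎

### Trees

We now arrange pincers in an odd cycle. Obtaining a contradiction from the sides on which several flaps pass one another is also the idea behind the partially rigid tree of [ADD+02]. Here no link has to be frozen.

Let $m\ge3$ be odd, put $\beta=\pi/(2m)$, and choose
$$\frac\pi2-\frac\pi m<\theta<\frac\pi2-\frac\pi{2m}.$$
Choose $\lambda$ to satisfy (3.1). The *pinwheel* has a center at the origin and $m$ unit *spokes*, which end at the points
$$a_i=\bigl(\cos(2\pi i/m),\ \sin(2\pi i/m),\ 0\bigr),\qquad i\in\mathbb Z/m.$$
At each $a_i$ a *blade* of length $\lambda$ is attached, making angle $\theta$ with the spoke.

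The angles at the center make the star of spokes rigid, so we may hold it fixed. Let $e_z=(0,0,1)$ and $t_i=e_z\times a_i$. Blade $i$ has direction
$$-\cos\theta\;a_i+\sin\theta\,(\cos\omega_i\;t_i+\sin\omega_i\;e_z)$$
for some angle $\omega_i$. Let $A$ be the planar configuration with every $\omega_i=0$, and $B$ the one with every $\omega_i=\pi$.

Both are simple. In $A$, each blade first crosses the unit disk along a chord that subtends the angle $\pi-2\theta<2\pi/m$. Inside the disk it therefore stays in the sector following its own spoke, and it does not reach the next spoke. Outside the disk it meets each circle about the origin at most once. The blades are rotated copies of one another, so they are disjoint there too. As a point set, $B$ is a reflection of $A$.

Now put $j=i+(m-1)/2$. Spokes $i$ and $j$ make the angle $\pi-2\beta$, so with their blades they form a pincer. Its bisecting reflection sends $a_i$ to $a_j$, sends $t_i$ to $-t_j$, and fixes $e_z$. By Lemma 3.1, every simple configuration satisfies
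$$\omega_i+\omega_j\not\equiv\pi\pmod{2\pi}.$$

Suppose there were a motion from $A$ to $B$. Follow the $\omega_i$ continuously as real numbers, starting from $0$. Then $|\omega_i+\omega_j|<\pi$ throughout. At the end, each $\omega_i$ is an odd multiple of $\pi$, so $\omega_i+\omega_j$ is a multiple of $2\pi$ and must be $0$. Thus the final angle changes sign when the index advances by $(m-1)/2$. After $m$ such steps the index returns to $i$. Since $m$ is odd, $\omega_i=-\omega_i$, which is impossible for an odd multiple of $\pi$.

Taking $(m,\theta,\lambda)=(3,45^\circ,4)$, and then $m=5$ and $\theta=70^\circ$, gives the following.

**Theorem 3.2.** *Every pinwheel is flat-state disconnected. In particular, there is a flat-state disconnected tree with six links and a single branch joint, and there is one with ten links whose angles are all at least $70^\circ$.*

The second example shows that Theorem 2.1 does not extend to trees.

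### Partially rigid open chains

When only two spin angles matter, two forbidden relations suffice.

**Lemma 3.3.** *Every path in the torus $(\mathbb R/2\pi\mathbb Z)^2$ from $(\varphi,\psi)=(0,0)$ to $(\pi,\pi)$ meets one of the circles $\psi-\varphi=\pi$ and $\psi+\varphi=\pi$.*

*Proof.* Lift the path to $\mathbb R^2$, starting at the origin. If it avoids both circles, then $|\psi-\varphi|<\pi$ and $|\psi+\varphi|<\pi$ throughout. Hence $|\varphi|+|\psi|<\pi$, and the path cannot end at a lift of $(\pi,\pi)$. ∎

Consider the orthogonal open chain in the $xy$-plane with joints
$$\begin{gathered}(-2,2),\ (1,2),\ (1,0),\ (0,0),\ (0,1),\ (-2,1),\\ (-2,-3),\ (3,-3),\ (3,2),\ (2,2),\ (2,-1),\ (1,-1).\end{gathered}$$
Freeze the dihedral angle at every interior link except the two links incident to $(0,0)$, and hold those two links fixed. The *head*, from $(-2,2)$ to $(1,0)$, then rotates rigidly about the $x$-axis by an angle $\varphi$. The *tail*, from $(0,1)$ to $(1,-1)$, rotates rigidly about the $y$-axis by an angle $\psi$. Their points move by
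$$(x,y)\mapsto(x,\ y\cos\varphi,\ y\sin\varphi),\qquad (x,y)\mapsto(x\cos\psi,\ y,\ -x\sin\psi),$$
respectively.

The configuration $(\varphi,\psi)=(0,0)$ is simple by inspection. At $(\pi,\pi)$, the head has joints $(-2,-2),(1,-2),(1,0)$, and the tail has joints
$$(0,1),\ (2,1),\ (2,-3),\ (-3,-3),\ (-3,2),\ (-2,2),\ (-2,-1),\ (-1,-1).$$
This configuration is also simple.

Let $S$ be the part of the head that runs from $(1,1)$ through $(1,2)$ to $(-2,2)$. For $(s,t)\in S$ we have $t>0$, and $s/t$ takes every value in $[-1,1]$. The tail contains both quarter-turns of $S$: it contains the points $(-t,s)$ and $(t,-s)$ for every $(s,t)\in S$.

- If $\psi=\pi-\varphi$, choose $(s,t)\in S$ with $s=t\cos\varphi$. The head point $(s,t)$ and the tail point $(-t,s)$ both move to $(s,s,t\sin\varphi)$.
- If $\psi=\pi+\varphi$, choose $(s,t)\in S$ with $s=-t\cos\varphi$. The head point $(s,t)$ and the tail point $(t,-s)$ both move to $(s,-s,t\sin\varphi)$.

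Both circles of Lemma 3.3 therefore consist of non-simple configurations.

**Theorem 3.4.** *There is a partially rigid orthogonal open chain with eleven links that is flat-state disconnected.*

By Theorem 2.1, the same chain is flat-state connected when all of its links may spin.

## 4. A Disconnected Closed Chain

We place a very small pincer at the reflex corner of a dart-shaped quadrilateral. Lemma 3.1 excludes one of the two circles of Lemma 3.3. The requirement that the chain stay closed will exclude the other.

The closing argument is a triangle inequality along a line that crosses the hinges, as in the study of maximum reach by Borcea and Streinu [BS11]. In the limit, the four link directions of the pincer form a spherical quadrilateral with equal opposite sides, a mechanism familiar from Bricard's octahedra [Bri97].

Throughout this section,
$$\beta=20^\circ,\qquad\theta=30^\circ,\qquad\lambda=2,\qquad r=\tfrac12\cos\beta .$$
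These values satisfy (3.1). They also satisfy
$$\beta<\theta<2\beta,\qquad \lambda\sin\beta<\sin(\theta+\beta). \tag{4.1}$$

The *dart* is the simple quadrilateral $\bar O\,\bar P_+\bar V\bar P_-$, where
$$\bar O=(0,0),\qquad \bar P_\pm=(\pm\cos\beta,\ \sin\beta),\qquad \bar V=(0,-\sin\beta).$$
The midpoint of $\bar V\bar P_\pm$ is $\bar T_\pm=(\pm r,0)$. Thus $\bar O$ is the midpoint of $\bar T_-\bar T_+$.

### The chain and its two flat states

For small $\delta>0$ we construct a planar decagon $A$ with joints
$$V,\ T_-,\ P_-,\ p',\ p,\ o,\ q,\ q',\ P_+,\ T_+ .$$

1. Take the pincer in standard position with $\varphi=\psi=0$, and scale it by $\delta$. Then $p'=p+2\delta d$ and $q'=q-2\delta d'$, where $d$ has polar angle $\theta-\beta$ and $d'$ has polar angle $\theta+\beta$.

2. Let $f$ and $f'$ be $d$ and $d'$ turned clockwise through $\delta$ radians. Put
$$P_-=p'-(1+2\delta)f,\qquad P_+=q'+(1+2\delta)f'.$$
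The chain thus folds back on itself at $p'$ and at $q'$, with angle $\delta$.

3. Rotate the figure clockwise about $o$ through $\theta-\delta$. Now $f=-\bar P_-$ and $f'=\bar P_+$. Put $T_\pm=P_\pm+(\bar T_\pm-\bar P_\pm)$.

4. Choose $V$ so that the triangle $T_-T_+V$ is directly similar to $\bar T_-\bar T_+\bar V$.

Let $C_\delta$ be the closed chain with the lengths and angles of $A$. We record its measurements. We have
$$T_+-q=\bar T_++2\delta(f'-d')=(r,0)+O(\delta^2),$$
and likewise $p-T_-=(r,0)+O(\delta^2)$. The vector $q-p$ has length $2\delta\cos\beta$ and polar angle $-(\theta-\delta)$. Hence
$$|T_+-T_-|=2r+2\delta\cos\beta\cos\theta+O(\delta^2). \tag{4.2}$$
This distance is determined by the two links at $V$ and the angle between them. So (4.2) holds in *every* configuration of $C_\delta$.

In $A$, the vector $T_+-T_-$ has polar angle $\gamma=O(\delta)$. The two links at $V$ are therefore turned through $\gamma$ relative to the corresponding sides of the dart, while the links $P_\pm T_\pm$ are parallel to those sides. Consequently the angles at $T_-$ and at $T_+$ both equal $\pi-|\gamma|$.

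It follows that the lengths and angles of $C_\delta$ read the same in both directions from $o$. Reflect $A$ in the bisector of the angle at $o$, and exchange the labels of corresponding joints. This gives another planar configuration $B$ of $C_\delta$. By (3.2), its pincer has $\varphi=\psi=\pi$.

**Lemma 4.1.** *For small $\delta$, both $A$ and $B$ are simple.*

*Proof.* It suffices to treat $A$. We first consider the subchain from $P_-$ to $P_+$, in the coordinates of steps 1 and 2. Let $L$ be the line through $p$ with direction $d$, and let $L'$ be the line through $q$ with direction $d'$.

Since $\theta>\beta$, the points $o$ and $q$ lie strictly below $L$. The points $o$ and $p$ lie strictly to the left of $L'$. The distance from $p$ to $L'$ is $2\delta\cos\beta\sin(\theta+\beta)$, and it decreases at rate $\sin2\beta$ as one moves along $d$. By (4.1), the point $p'$ is therefore also strictly to the left of $L'$. This shows that the pincer is simple.

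Apart from $p'$, the link $P_-p'$ lies strictly above $L$, so it avoids the rest of $p'p$, $po$, and $oq$. It also lies strictly to the left of $L'$. Apart from $q'$, the link $q'P_+$ lies strictly to the right of $L'$, while the other five links lie on $L'$ or to its left. So the whole subchain is simple.

As $\delta\to0$, the pincer shrinks to $\bar O$, and the other six links converge to the sides of the dart, subdivided at $\bar T_\pm$. Every pair of nonadjacent links not already treated converges to a pair of disjoint sets. Adjacent links meet only at their joint, because all angles are positive. ∎

### The closing obstruction

**Lemma 4.2.** *For small $\delta$, no configuration of $C_\delta$, simple or not, has $\psi+\varphi\equiv\pi$.*

*Proof.* Suppose such configurations exist for a sequence $\delta\to0$. Place each so that its pincer is in standard position, scaled by $\delta$. Passing to a subsequence, we may assume that all joints and the angle $\varphi$ converge. The proof identifies the limit and then compares two estimates of its position.

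*The limit is the dart.* Let $f'$ be the unit vector from $q'$ to $P_+$. The angle at $q'$ gives $|f'-d'|\le\delta$, and
$$T_+-q=\bigl[f'+(T_+-P_+)\bigr]+2\delta(f'-d').$$
The bracket has length exactly $r$, because the angle at $P_+$ and the length $|P_+T_+|$ are those of the dart. The same reasoning applies on the other side. Hence
$$|T_+-q|=r+O(\delta^2),\qquad |p-T_-|=r+O(\delta^2). \tag{4.3}$$

In the limit, $|T_+|=|T_-|=r$, while $|T_+-T_-|=2r$ by (4.2). So the origin is the midpoint of $T_-T_+$. The triangle $T_-T_+V$ is congruent to $\bar T_-\bar T_+\bar V$. The angles at $T_\pm$ have become straight, so $P_\pm=2T_\pm-V$. The limit is therefore a congruent copy of the dart, with $P_-=-d$ and $P_+=d'$.

Let $w=T_+/r$ be the unit vector toward $T_+$ in the limit. Reading off the geometry of the dart gives
$$d\cdot d'=\cos2\beta,\qquad w=\frac{d+d'}{2\cos\beta}. \tag{4.4}$$

*Closure gives $w_x\ge\cos\theta$.* Before the limit, let $\hat w$ be the unit vector along $T_+-q$, so that $\hat w\to w$. We have $q-p=(2\delta\cos\beta,0,0)$. By the triangle inequality and (4.3),
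$$\begin{aligned}
|T_+-T_-|&\le|p-T_-|+\bigl|(T_+-q)+(q-p)\bigr|\\
&=2r+2\delta\cos\beta\;\hat w_x+O(\delta^2).
\end{aligned}$$
Compare this with (4.2), divide by $2\delta\cos\beta$, and let $\delta\to0$. The result is
$$w_x\ge\cos\theta. \tag{4.5}$$

*The spin angles give $w_x<\cos\theta$.* Since $\psi\equiv\pi-\varphi$, formula (3.2) yields $d'=(d_x,-d_y,d_z)$. Then $d\cdot d'=1-2d_y^2$, and (4.4) forces $d_y=\pm\sin\beta$. By (3.2) and (4.1),
$$d_y\le\sin(\theta-\beta)<\sin\beta,$$
so $d_y=-\sin\beta$. This says that
$$\sin\theta\cos\beta\cos\varphi=-(1-\cos\theta)\sin\beta<0.$$
Thus $\cos\varphi<0$, and (3.2) gives $d_x<\cos\theta\cos\beta$. By (4.4),
$$w_x=\frac{d_x}{\cos\beta}<\cos\theta,$$
which contradicts (4.5). ∎

Fix $\delta$ small enough for both lemmas. A motion from $A$ to $B$ would carry the spin angles of the pincer from $(0,0)$ to $(\pi,\pi)$. By Lemma 3.1 it avoids the circle $\psi-\varphi=\pi$, and by Lemma 4.2 it avoids the circle $\psi+\varphi=\pi$. This contradicts Lemma 3.3.

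**Theorem 4.3.** *There is a flat-state disconnected closed chain with ten links.*

With universal joints, both $A$ and $B$ can be convexified [BDD+99], and so each can be reached from the other. Theorem 4.3 shows that this consequence of planarity is lost when the angles are fixed.

## 5. Open Problems

The following questions of [ADD+02] are not settled by our results.

1. Is every open chain flat-state connected? By Theorem 2.1, a counterexample must have an angle below $60^\circ$. By Theorem 3.4, a positive proof must use the freedom of the links to spin.
2. Is every closed chain or tree with nonacute angles flat-state connected? Both of our constructions use pincers, and a pincer has acute angles.

## References

[ADD+02] G. Aloupis, E. D. Demaine, V. Dujmović, J. Erickson, S. Langerman, H. Meijer, J. O'Rourke, M. Overmars, M. Soss, I. Streinu, and G. Toussaint. Flat-state connectivity of linkages under dihedral motions. In *Proc. 13th ISAAC*, LNCS 2518, pages 369–380, 2002.

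[ADM+02] G. Aloupis, E. D. Demaine, H. Meijer, J. O'Rourke, I. Streinu, and G. Toussaint. On flat-state connectivity of chains with fixed acute angles. In *Proc. 14th CCCG*, pages 27–30, 2002.

[AM06] G. Aloupis and H. Meijer. Reconfiguring planar dihedral chains. In *Proc. 22nd European Workshop on Computational Geometry*, 2006.

[BDD+99] T. Biedl, E. Demaine, M. Demaine, S. Lazard, A. Lubiw, J. O'Rourke, M. Overmars, S. Robbins, I. Streinu, G. Toussaint, and S. Whitesides. Locked and unlocked polygonal chains in 3D. In *Proc. 10th SODA*, pages 866–867, 1999. Full version: *Discrete Comput. Geom.*, 26(3):269–281, 2001.

[Bri97] R. Bricard. Mémoire sur la théorie de l'octaèdre articulé. *J. Math. Pures Appl.* (5), 3:113–148, 1897.

[BS11] C. S. Borcea and I. Streinu. Extremal reaches in polynomial time. In *Proc. 27th Symposium on Computational Geometry*, 2011.

[CDR03] R. Connelly, E. D. Demaine, and G. Rote. Straightening polygonal arcs and convexifying polygonal cycles. *Discrete Comput. Geom.*, 30:205–239, 2003.

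[DLO06] E. D. Demaine, S. Langerman, and J. O'Rourke. Geometric restrictions on producible polygonal protein chains. *Algorithmica*, 44:167–181, 2006.

[DO07] E. D. Demaine and J. O'Rourke. *Geometric Folding Algorithms: Linkages, Origami, Polyhedra*. Cambridge University Press, 2007.

[HJW85] J. Hopcroft, D. Joseph, and S. Whitesides. On the movement of robot arms in 2-dimensional bounded regions. *SIAM J. Comput.*, 14:315–333, 1985.

[KM96] M. Kapovich and J. J. Millson. The symplectic geometry of polygons in Euclidean space. *J. Differential Geom.*, 44:479–513, 1996.

[ST00] M. Soss and G. T. Toussaint. Geometric and computational aspects of polymer reconfiguration. *J. Math. Chem.*, 27:303–318, 2000.
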